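# Many-body threshold for fermion mediated pairing beyond the Born–Oppenheimer approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two heavy bosons in a gas of light fermions can bind through the Ruderman–Kittel–Kasuya–Yosida (RKKY) interaction. Existing predictions for the onset of binding use a static potential and carry no error estimate. We derive the onset from the many-body Hamiltonian, keeping recoil, retardation and any number of particle–hole pairs. For short-range interactions too weak to bind a fermion to the pair, we locate it with a proven relative error $O[(m/M)\ln^2(M/m)]$, where $m/M$ is the fermion–boson mass ratio. The result includes two universal corrections of relative order $\sqrt{m/M}$, which depend only on the two scattering lengths. It also revises the leading coefficient from 2.40 to 2.44.

---

A Fermi sea can bind two particles that repel each other in vacuum. Each particle disturbs the fermion density, and the other feels the disturbance as the oscillating RKKY potential [1]. Cold Bose–Fermi mixtures make this interaction tunable [2]. Cai, Ando, McCusker and Chin reported a fermion mediated resonance between Cs atoms in a degenerate Li gas, at the interspecies scattering length $-1100(100)\,a_0$ [3]. They attribute it to a two-boson bound state and estimate its position from the second-order RKKY potential as

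$$k_Fa_{\rm th}=-2.40\sqrt{m/M}.\tag{1}$$

The potential between static impurities is known at all couplings [4], and quantum Monte Carlo confirms it [5]. It has been used to predict pairing at zero [6,7] and finite temperature [8], always within the Born–Oppenheimer approximation. Derivations from the many-body Hamiltonian exist in a different limit, that of high density at fixed interaction range [9,10].

A large mass ratio does not by itself justify a static potential. The Fermi sea has no gap, and the orthogonality catastrophe [11] makes the usual adiabatic correction diverge. Moreover, the binding energy vanishes quadratically at threshold, so a small error in the single-polaron energy can hide the onset.

In this work we control both effects and obtain the threshold one order beyond Eq. (1). We set $\hbar=k_F=2m=1$ and write $\eta=m/M$ and $\ell=\ln(1/\eta)$. For $N=1$ or $2$ bosons in an infinite Fermi sea at fixed chemical potential,

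$$H_N=-\eta\sum_{i=1}^N\nabla_i^2+W(x_1-x_2)+H_0+g\sum_{i=1}^N\psi^\dagger(x_i)\psi(x_i).\tag{2}$$

The direct potential $W$ is absent for $N=1$, and $H_0$ assigns the energy $|\xi_k|=|k^2-1|$ to each particle or hole. The contact interaction is regularized at a range $b$:

$$\psi(x)=\int\frac{d^3k}{(2\pi)^{3/2}}e^{-b^2k^2/2+ik\cdot x}\,\hat c_k,\qquad \frac1g=\frac1{4\pi a}-\frac1{4\pi^{3/2}b}.$$

The scattering length of a mobile boson is $a_{\rm BF}=a[1+O(\eta)]$. The difference lies within our error.

We make three assumptions, with fixed constants $\beta$, $\vartheta<1$ and $C_W$.

1. The range is $b=\beta\sqrt\eta$, so it scales like the threshold scattering length.
2. The coupling obeys $|g|\le2\pi^{3/2}\vartheta b$. For attraction, this says that two coincident static bosons do not bind a fermion, or $|a|<\sqrt\pi\,b$.
3. $W$ is radial, obeys $0\le W\le C_W$, and vanishes beyond the distance $C_Wb$. Its scattering length is $a_{\rm BB}$.

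The Born series in $g$ is therefore not small and must be kept to all orders. The threshold lies in the allowed range if $\beta>1.4$ for attraction, or $\beta>4.2$ for repulsion.

Let $E_N$ be the bottom of the spectrum of $H_N$. Define the binding wavenumber $\kappa$ by $2\eta\kappa^2=\max(2E_1-E_2,0)$, so that the binding energy is $\hbar^2\kappa^2/M$.

The result involves one parameter-free problem. Let

$$v(R)=\frac{\sin2R-2R\cos2R}{4\pi R^4},$$

and let $\alpha^2$ be the largest coupling for which $-\nabla^2-\alpha^2v\ge0$. At this coupling there is a positive zero-energy solution $\chi$ with $R\chi(R)\to1$. Set

$$c_0=\int_0^\infty R^2\chi'^2dR,\qquad c_1=\frac2{c_0}\int_0^\infty R\chi'^2dR,\qquad c_2=\frac{\chi(0)^2}{c_0},\tag{3}$$

and define the detuning

$$\delta=\frac{a^2}{\alpha^2\eta}-1-c_1a-c_2a_{\rm BB}.\tag{4}$$

**Our main result** is that there are positive constants $\eta_0,\delta_0,C$, depending only on $\beta,\vartheta,C_W$, such that for $\eta<\eta_0$

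$$\big|\kappa-c_0\max(\delta,0)\big|\le C\big(\eta\ell^2+\delta^2\big|\ln|\delta|\big|\big)\qquad\text{if }|\delta|\le\delta_0,\tag{5}$$

$$\kappa\le C\eta\ell^2\qquad\text{for all }\delta\le0.\tag{6}$$

The Supplementary Material gives the proof. The bosons bind once $\delta$ exceeds a multiple of $\eta\ell^2$, and $\kappa$ then rises linearly. Restoring units, the onset is at

$$k_Fa_\pm=\pm\alpha\sqrt{\frac mM}\left[1\pm\frac{c_1\alpha}2\sqrt{\frac mM}+\frac{c_2}2k_Fa_{\rm BB}+O\!\left(\frac mM\ln^2\frac Mm\right)\right].\tag{7}$$

A hand evaluation of Eq. (3) gives

$$\alpha\simeq2.44,\qquad c_0\simeq1.08,\qquad c_1\simeq1.33,\qquad c_2\simeq3.06.$$

Equation (7) has three consequences.

- **The corrections are universal.** They do not depend on the shape of $W$ or on $b$, which acts as the three-body parameter in this model.
- **Attraction pairs the bosons earlier than repulsion.** This follows from $c_1>0$, which is explicit in Eq. (3). To leading order the asymmetry is $a_++a_-=c_1\alpha^2m/(Mk_F)\simeq7.9\,m/(Mk_F)$, independent of $a_{\rm BB}$.
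- **The leading constant is larger than in Eq. (1).** We recover 2.40 if the potential is truncated at its first zero, which removes the first repulsive Friedel barrier. This may explain the difference.

For Cs–Li we take $M/m=22.1$, $a_{\rm BB}=270\,a_0$ and the local Fermi wavenumber $3.55\times10^{-4}/a_0$ implied by Ref. [3]. The two corrections in Eq. (7) are $-35\%$ and $+15\%$. They give $a_-\approx-1170\,a_0$, compared with $-1440\,a_0$ from Eq. (1) and the measured $-1100(100)\,a_0$.

This agreement may be fortuitous. The corrections are large, and the all-order static calculation in Ref. [3] gives $-1600\,a_0$. The experiment also has a dense condensate and a scattering length much larger than the atomic range, both outside our assumptions.

The physical reason for the accuracy of Eq. (7) is that the fermion cloud around a boson carries little momentum, at most of order $\eta\ell$. Its effect on the boson's path can be bounded by a drift of that size. We can then compare two polarons directly with two independent exact polarons, and their self-energies cancel without being computed.

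The result has two further limits. Below threshold, Eq. (6) bounds the binding energy by $C\eta^2\ell^4\,\hbar^2k_F^2/M$ but does not show that it is exactly zero. The constants $C$ and $\eta_0$ are also not explicit. Extending the method to interactions that support Efimov trimers remains open.

---

# Supplementary Material

Throughout, $\eta$ is small, $C$ depends only on $\beta,\vartheta,C_W$, and $\langle x\rangle=(x^2+b^2)^{1/2}$. The assumptions give $|g|,|a|,a_{\rm BB}\le Cb$.

Splitting a bipolaron path integral by Hölder's inequality and shifting one path in time follows Ref. [12]. Stochastic calculus was applied to polaron actions in Ref. [13]. Freezing the future of a path is the device of functional Itô calculus [14].

### A. Loop expansion of the energy

We first remove the modes with $|\xi_k|\le\Delta=\eta^{10}$ from $\psi$. The field has operator norm at most $Cb^{-3/2}$, and the removed part has norm at most $C\Delta^{1/2}$. Hence $E_N$ changes by at most $C\eta^4$.

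In the Feynman–Kac representation, the bosons follow independent Brownian paths $X_i(t)$, $0\le t\le T$, with generator $\eta\nabla^2$. For fixed paths, the linked-cluster theorem gives the amplitude for the Fermi sea to return to itself as $e^{F_N}$, where

$$F_N=-\sum_{n\ge1}\frac{(-g)^n}{n}\sum_{i_1,\dots,i_n}\int_{[0,T]^n}d^nt\prod_{j=1}^nG\big(X_{i_j}(t_j)-X_{i_{j+1}}(t_{j+1}),\tau_j\big).\tag{S1}$$

Indices are cyclic, $\tau_j=t_j-t_{j+1}$, and

$$G(x,\tau)={\rm sgn}(\tau)\int_{\xi_k\,{\rm sgn}\tau>\Delta}\frac{d^3k}{(2\pi)^3}\,e^{-b^2k^2+ik\cdot x-\xi_k\tau}.$$

The $n=1$ term, taken at $\tau=0^-$, is a constant per boson and cancels in $2E_1-E_2$.

Lines with $\tau>0$ are particle lines, and the others are hole lines. Put $\gamma(\tau)=|G(0,\tau)|$, so that $|G|\le\gamma$. Let $\sigma(\tau)=\min(1,\sqrt{\tau+b^2})$ for particles and $\sigma=1$ for holes. Direct integration gives

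$$\int\gamma\,d\tau=\frac1{4\pi^{3/2}b}+O(\ell),\qquad\int\gamma\sigma\,d\tau\le C\ell,\qquad\gamma\le\frac C{1+|\tau|}\ \text{ for holes}.\tag{S2}$$

By assumption 2, $2|g|\int\gamma\le\vartheta'$ for some fixed $\vartheta'<1$. Every loop contains a hole line. Bounding that line by a constant shows that (S1) converges for every path, with $F_N$ real and $|F_N|\le CT$.

We also need spatial decay:

$$|\nabla^jG|\le\frac{C\gamma\,\sigma^{1-j}}{\sqrt{x^2+\sigma^2}}\quad(j=0,1,2),\qquad|\nabla^2G|\le C\gamma\big(\langle x\rangle^{-2}+\langle x\rangle^{-1}\big).\tag{S3}$$

Here $\nabla^j$ stands for any derivative of order $j$. For the first bound, the angular average of $e^{ik\cdot x}$ has $j$th derivatives at most $Ck^j/(1+k|x|)$. Under the weight that defines $\gamma$, the mean of $k^j$ is at most $C\sigma^{-j}$ for $-1\le j\le2$.

The second bound follows from the first when $\sigma=1$. When $\sigma<1$, $G$ is $e^\tau$ times the heat kernel at time $\sigma^2$, minus an integral over $k^2\le1+\Delta$. The second derivatives of these two parts are at most $C\sigma^{-3}\langle x\rangle^{-2}$ and $C/(1+|x|)$, while $\gamma\ge\sigma^{-3}/C$.

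One estimate controls all the sums below. For a loop with $n\ge2$, let $S$ be its total span in time and $h$ its longest hole line. Put $\sigma_j=\sigma(\tau_j)$ and $\Sigma=\sum_{j\ne h}\sigma_j$. Then

$$\sum_{n\ge2}n^3(2|g|)^n\int d^{n-1}\tau\,(1+S)\,\Sigma\prod_j\gamma(\tau_j)\le C\eta\ell.\tag{S4}$$

To see this, note that $S\le n|\tau_h|$, so $(1+S)\gamma(\tau_h)\le Cn$. Integrate the other durations freely. The line carrying $\sigma_j$ gives $C\ell$, and the remaining $n-2$ lines give a convergent geometric factor. Finally, $g^2\le C\eta$.

We use (S4) together with

$$S\le n(1+S)\Sigma,\qquad\frac{|\tau_j|}{\sigma_j}\le n(1+S)\Sigma,\qquad\frac{|\tau_j|}{\sigma_j^2}\le1+S.\tag{S5}$$

The first holds because some particle line lasts at least $S/n$. The third holds because $\sigma^2\ge\min(1,|\tau|)$. The second follows from the first for holes and from the third for particles.

Now let $Z_N(x,T)=\mathbb E_x\exp(F_N-\int W\,dt)$ for starting positions $x$. Then

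$$\limsup_{T\to\infty}\frac1T\ln\int_{|x_i|\le1}Z_N\,dx\ \le\ -E_N\ \le\ \liminf_{T\to\infty}\frac1T\ln\sup_xZ_N.\tag{S6}$$

For the left inequality, paths ending within radius $T^2$ give a matrix element of $e^{-TH_N}$ between symmetric states. It is at most $CT^{3N}e^{-TE_N}$. The other paths contribute less than any exponential.

For the right inequality, take a state with finitely many particles and holes, times a bounded boson wavefunction of compact support. Wick's theorem gives its amplitude as $e^{F_N}$ times a finite sum of products of open lines. These lines obey the same geometric bound, and their end segments decay as $e^{-\Delta|\tau|}$. They are therefore bounded uniformly in $T$ and in the path. Such states span a dense subspace, which proves the inequality.

Since $Z_1$ is independent of $x$, we have $T^{-1}\ln Z_1\to-E_1$.

### B. Comparison of polaron paths with free paths

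Shift one path by a function $w(t)$. By (S3), line $j$ changes by at most $C\gamma\sigma_j^{-1}\int|\dot w|$, with the integral taken over the duration of that line. The time translates of a loop for which this line covers a given time have measure $|\tau_j|$. Equations (S4) and (S5) give

$$|F_1[X+w]-F_1[X]|\le L\int_0^T|\dot w|\,dt,\qquad L=C\eta\ell.\tag{S7}$$

Let $\mathbb E_\mu$ denote the expectation for two independent exact polarons. Its weight relative to Brownian motion is $e^{F_1[X_1]+F_1[X_2]}/Z_1^2$.

For a bounded adapted process $y=(y_1,y_2)$, put $\mathcal E=\exp(\int y\cdot dX-\eta\int|y|^2dt)$. By Girsanov's theorem, $\tilde X=X-2\eta\int y\,dt$ is Brownian under the weight $\mathcal E$. Replacing $F_1[X_i]$ by $F_1[\tilde X_i]$ with the help of (S7) gives

$$\mathbb E_\mu\Big[\mathcal E\,e^{-2\eta L\int(|y_1|+|y_2|)}\Big]\le1\le\mathbb E_\mu\Big[\mathcal E\,e^{+2\eta L\int(|y_1|+|y_2|)}\Big].\tag{S8}$$

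The single-polaron partition function has cancelled exactly.

Let $Y=X_1-X_2$. For a bounded potential $U$ that vanishes at infinity, define the growth rate

$$\mathcal G[U]=\lim_{T\to\infty}\frac1{2\eta T}\ln\mathbb E_\mu\,e^{-2\eta\int U(Y)dt}.$$

Upper bounds on $\mathcal G$ refer to the upper limit and are uniform in the starting point. Lower bounds refer to the lower limit and are uniform on bounded sets.

Take a bounded function $\phi>0$ with bounded $\nabla\ln\phi$, and choose $y_1=-y_2=\nabla\ln\phi(Y)$. Itô's formula gives

$$\mathcal E=\frac{\phi(Y_T)}{\phi(Y_0)}\exp\Big(-2\eta\int\frac{\nabla^2\phi}\phi\,dt\Big).$$

For $\Lambda\ge0$, Eq. (S8) then yields

$$\begin{aligned}\nabla^2\phi+2L|\nabla\phi|-U\phi\le\Lambda\phi\quad&\Longrightarrow\quad\mathcal G[U]\le\Lambda,\\ \nabla^2\phi-2L|\nabla\phi|-U\phi\ge\Lambda\phi\quad&\Longrightarrow\quad\mathcal G[U]\ge\Lambda.\end{aligned}\tag{S9}$$

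In the first line we replace $\phi$ by $\phi+\epsilon$, so that $\phi(Y_T)$ is bounded below. This raises $\Lambda$ by at most $\sup\epsilon|U|/(\phi+\epsilon)$, which tends to zero with $\epsilon$.

For example, $\phi=\langle Y\rangle^{-1/2}$ obeys $\nabla^2\phi\le-\phi/(4\langle Y\rangle^2)$ and $|\nabla\phi|\le\phi/(2\langle Y\rangle)$. It satisfies the first line of (S9) with $U=-1/(8\langle Y\rangle^2)$ and $\Lambda=2L^2$.

The same argument applies to the lagged separation $Y^{s,s'}_t=X_1(t-s)-X_2(t-s')$, because the two delayed paths are independent Brownian motions in their joint filtration. Thus

$$\mathbb E_\mu\exp\Big(\frac\eta4\int_{\max(s,s')}^T\langle Y^{s,s'}_t\rangle^{-2}dt\Big)\le C_\eta\,e^{6\eta L^2T},\tag{S10}$$

where $C_\eta$ is independent of $T$, the lags and the starting point.

### C. Retardation of the mediated interaction

The interaction $I=F_2[X_1,X_2]-F_1[X_1]-F_1[X_2]$ is the sum of the loops that visit both bosons. Each such loop has at least two *cross lines*, which join different bosons. We call the other lines *self lines*.

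For each loop, place vertex $j$ at $X_{i_j}(\min(t_j,t))$, and let $t$ run from the earliest vertex time to the latest. At the start the loop is static, and at the end it has its true value. The static loops sum to $-\int V_\Delta(Y_t)\,dt$, which defines the static potential $V_\Delta$. Loops that overrun $T$ contribute $O(L)$ by (S4). Itô's formula between consecutive vertex times gives

$$J:=I+\int V_\Delta(Y_t)\,dt=\int A_t\cdot dX+\eta\int D_t\,dt+O(L).\tag{S11}$$

Here $A_t$ and $D_t$ are the gradient and Laplacian in $X(t)$, summed over the loops that cover $t$. Both are adapted.

A derivative acts either on a cross line or on a self line that covers $t$. The argument of a cross line is a lagged separation. For each term in $D_t$, choose two cross lines, including any that are differentiated, and call their arguments $x$ and $x'$. There are three cases. In each we list the factor multiplying $\prod\gamma$ that follows from (S3).

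1. **Both derivatives act on cross lines.** The factor is $C(\langle x\rangle^{-2}+\langle x'\rangle^{-2})$. If both act on one line, this uses the second bound in (S3). The time translates have measure $S$.
2. **One acts on a cross line and one on a self line $j$.** The factor is $C/(\sigma_j\langle x\rangle\langle x'\rangle)$, and the translates have measure $|\tau_j|$.
3. **Both act on self lines.** Let $j$ be the one with the smaller $\sigma$. The factor is $C\Sigma/(\sigma_j^2\langle x\rangle\langle x'\rangle)$, because at least one of the two cross lines is not $h$. The translates have measure at most $|\tau_j|$.

By (S5), factor times measure is at most $Cn(1+S)\Sigma\,(\langle x\rangle^{-2}+\langle x'\rangle^{-2})$ in every case. For $A_t$, the single derivative gives $Cn(1+S)\Sigma\,\langle x\rangle^{-1}$ in the same way.

We sum with (S4) and enlarge the constant in $L$. This gives a probability measure $\nu$ on the lags, independent of $t$, $T$ and the path, such that

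$$|A_t|\le L\int d\nu\,\langle Y^{s,s'}_t\rangle^{-1},\qquad|D_t|\le L\int d\nu\,\langle Y^{s,s'}_t\rangle^{-2}.\tag{S12}$$

Terms with $s>t$ or $s'>t$ are absent.

Set $\theta=12L$ and $y=\pm2A/\theta$. Then

$$\pm\frac J\theta=\frac12\Big[\ln\mathcal E-2\eta L\int(|y_1|+|y_2|)\Big]+\frac\eta2\int\Big[|y|^2+2L(|y_1|+|y_2|)\pm\frac{2D}\theta\Big]dt+O(1).$$

By (S12), the last integrand is at most $2L^2+\frac14\int d\nu\,\langle Y_t^{s,s'}\rangle^{-2}$. Apply the Cauchy–Schwarz inequality to the two terms. Use (S8) for the first, and Jensen's inequality in $\nu$ followed by (S10) for the second. The result is

$$\mathbb E_\mu\,e^{\pm J/\theta}\le C_\eta\,e^{4\eta L^2T}.\tag{S13}$$

Let $V$ be the static potential with the removed modes restored, and put $U=(W+V)/2\eta$. Section D shows that $|V_\Delta-V|\le C\eta^5$. Hence

$$Z_2/Z_1^2=e^{O(\eta^5T)}\,\mathbb E_\mu\,e^{-2\eta\int U\,dt+J}.$$

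Hölder's inequality in both directions, with (S6) and (S13), now gives

$$\frac{\mathcal G[p_-U]}{p_-}-CL^3\ \le\ \frac{2E_1-E_2}{2\eta}\ \le\ \frac{\mathcal G[p_+U]}{p_+}+CL^3,\qquad p_\pm=\frac1{1\mp\theta}.\tag{S14}$$

### D. Expansion of the static potential

In frequency space, the static loops sum to

$$V(R)=-\int\frac{d\omega}{2\pi}\ln\big[1-\zeta(R,1+i\omega)^2\big],\qquad\zeta=g^*\hat G(R,z),\qquad g^*=\frac g{1+g\hat G(0,z)}.$$

With $\mathcal K_s$ the heat kernel,

$$\hat G(R,z)=\int\frac{d^3k}{(2\pi)^3}\frac{e^{-b^2k^2+ik\cdot R}}{k^2-z}=e^{-b^2z}\Big[\frac{e^{i\sqrt zR}}{4\pi R}-\int_0^{b^2}e^{zs}\mathcal K_s(R)\,ds\Big].\tag{S15}$$

For ${\rm Re}\,z\le1$ we have $|\hat G|\le1/(4\pi^{3/2}b)+O(1)$. When $|z|\le2$, this follows by comparing the last expression with its value at $z=0$. Otherwise it follows from $|k^2-z|\ge\max(1,k^2-1)$. Thus $|\zeta|$ stays below a fixed number smaller than one. By (S2), this also holds on ${\rm Re}\,z=1$ with the modes removed.

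Removing the modes changes $\hat G$ by $O(\Delta^{1/2})$ in $L^2(d\omega)$, and $\hat G$ itself has norm $O(b^{-2})$. Therefore $|V_\Delta-V|\le Cg^2b^{-2}\Delta^{1/2}\le C\eta^5$.

Deforming the contour onto the cut gives the finite-range version of Nishida's formula [4],

$$V(R)=\frac2\pi\int_0^1k\,dk\ {\rm Im}\ln\big[1-\zeta(R,k^2+i0)^2\big].$$

On the cut, (S15) gives $g^*=4\pi a[1-ika+O(\eta)]$, and the $k$ derivative of the remainder is also $O(\eta)$. It also gives $|\zeta|\le Cb/\langle R\rangle$ and $|{\rm Im}\,\zeta|\le Cb$. Hence

$${\rm Im}\ln(1-\zeta^2)=-{\rm Im}\,\zeta^2+O(\eta^2\langle R\rangle^{-3}).$$

For $R<b$ this shows that $|V|/2\eta\le C/b$.

For $R\ge b$, the heat-kernel integral in (S15) is real and at most $Ce^{-R^2/4b^2}/R$. It changes ${\rm Im}\,\zeta^2$ by $O(be^{-R^2/4b^2})=O(\eta^2/R^3)$. Without it,

$$\zeta^2=\frac{a^2}{R^2}e^{2ikR}\,[1-2ika+O(\eta)].$$

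One integration by parts in $k$ bounds the contribution of the last remainder by $C\eta^2/R^3$. With $\lambda=a^2/\eta$, we obtain

$$\frac{V(R)}{2\eta}=-\lambda\,(v-a\tilde v)+O\Big(\frac\eta{R^3}\Big),\qquad\tilde v=\frac{(R^2v)'}{R^2},\qquad R\ge b.\tag{S16}$$

These functions obey $|v|\le C/[R(1+R)^2]$ and $|\tilde v|\le C/[R^2(1+R)]$.

### E. Position of the pairing threshold

Since $\int R|v|\,dR<\infty$, the critical solution $\chi$ exists by standard threshold theory (see Ref. [15]). Its radial equation gives $R\chi=1+O(1/R)$ and $|\chi'/\chi|\le C/(1+R)$.

Let $f$ solve $\nabla^2f=(W/2\eta)f$, with $f=1-a_{\rm BB}/R$ outside the range of $W$. Integrating the radial equation gives

$$1/C\le f\le1,\qquad0\le f'\le Cb/\langle R\rangle^2,\qquad1-f\le Cb/\langle R\rangle.$$

Put $\Phi=f\chi$ and $u=R\Phi$. Then $u$ is comparable to $R/(1+R)$. For $p=p_\pm$, define the residual potential

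$$P=pU-\frac{\nabla^2\Phi}\Phi=(p-1)U+\frac V{2\eta}+\alpha^2v-\frac{2f'\chi'}{f\chi}.$$

Assume $|\delta|\le\delta_0$, and set

$$\rho=|\delta|+\sqrt\eta,\qquad L'=L+\delta^2,\qquad\varepsilon=L'\ln(1/L').$$

Then $\rho^2\le CL'$, and the bounds above give

$$|P|\le\frac{C\rho}{R\langle R\rangle(1+R)}.\tag{S17}$$

We first evaluate $\kappa_0=-\int_0^\infty u^2P\,dR$. The equation $(R^2\chi')'=-\alpha^2R^2v\chi$ and integration by parts give

$$\alpha^2\int R^2\chi^2v\,dR=c_0,\qquad\alpha^2\int R^2\chi^2\tilde v\,dR=2\int(R^2\chi')'\chi'\,dR=c_0c_1.$$

Outside the range of $W$ we have $R^2f'=a_{\rm BB}$, so

$$-2\int R^2ff'\chi\chi'\,dR=a_{\rm BB}\,\chi(0)^2+O(\eta\ell).$$

The term $(p-1)U$, the region $R<b$ and the remainder in (S16) contribute $O(L)$. Replacing $f^2$ by one in the other terms costs $O(\rho b\ell)$. Replacing $\lambda a$ by $\alpha^2a$ costs $O(\rho^2)$. Altogether,

$$\kappa_0=c_0\delta+O(\varepsilon).\tag{S18}$$

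We now construct the functions needed in (S9). Let

$$Q(R)=L'\big(\langle R\rangle^{-2}+\langle R\rangle^{-1}\mathbf 1_{R<1/L'}\big),$$

so that $\int u^2Q\,dR\le C\varepsilon$. For a constant $B$ to be chosen, set

$$z_\pm(R)=\frac1{u(R)^2}\int_0^Ru^2(P\mp BQ)\,dR',\qquad\phi_\pm=\Phi\exp\int_0^Rz_\pm\,dR'.$$

Differentiation gives the identity

$$\frac{\nabla^2\phi_\pm}{\phi_\pm}-pU=\mp BQ+z_\pm^2.\tag{S19}$$

For small $\eta$ and $\delta_0$ we have $BL'\le\rho$. Treating $R\le1$ and $R\ge1$ separately, (S17) gives $|\kappa_0|\le C\rho$ and

$$|z_\pm+\kappa_0|\le C\rho/\langle R\rangle+CB\varepsilon.$$

We also have $|\Phi'/\Phi|\le C/\langle R\rangle$ and $L'/\langle R\rangle\le Q+L'^2$. It follows that

$$|z_\pm^2-\kappa_0^2|+2L\frac{|\nabla\phi_\pm|}{\phi_\pm}\le C_1Q+C_B\big(|\kappa_0|\varepsilon+\varepsilon^2\big),\tag{S20}$$

where $C_1$ does not depend on $B$. Choose $B=C_1$. By (S19) and (S20), $\phi_+$ and $\phi_-$ satisfy the two inequalities in (S9) with $\Lambda=\kappa_0^2\pm C(|\kappa_0|\varepsilon+\varepsilon^2)$.

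It remains to check that they are bounded, which holds when $z_\pm(\infty)=-\kappa_0\mp B\int u^2Q$ is negative.

- **Upper bound.** The function $\phi_+$ is bounded if $\kappa_0\ge0$. If $\kappa_0<0$, lower $pU$ on $1<R<2$ by a constant of size $O(\rho)$ until $\kappa_0=0$. This preserves (S17) and can only increase $\mathcal G$.
- **Lower bound.** The function $\phi_-$ is bounded if $\kappa_0>C\varepsilon$. Otherwise $\kappa\ge0$ is already sufficient.

Equations (S14) and (S18) now give $\kappa=c_0\max(\delta,0)+O(\varepsilon)$, which is Eq. (5).

For Eq. (6), fix a large constant $K$. The range $-K\sqrt\eta\le\delta\le0$ is covered by Eq. (5). If $\delta<-K\sqrt\eta$, then $q=p_+\lambda/\alpha^2\le1-K\sqrt\eta/2$. Using $W\ge0$ and Sec. D,

$$-p_+U\le q\,\alpha^2v\,\mathbf 1_{R>b}+\frac{C\sqrt\eta}{\langle R\rangle^2}\le q\,\alpha^2v\,\mathbf 1_{R>b}+\frac{1-q}{8\langle R\rangle^2}.$$

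By Hölder's inequality, $\mathcal G[p_+U]$ is at most the weighted mean of the growth rates for $-\alpha^2v\mathbf 1_{R>b}$ and $-1/(8\langle R\rangle^2)$. The second is $O(L^2)$ by Sec. B. For the first, use $\phi_+$ with $f=1$, $P=0$ and $\delta=0$. It remains a supersolution after the truncation, since $v>0$ for $R<b$, and it gives $O(L^2\ell^2)$. Equation (S14) then gives Eq. (6). ∎

### F. Evaluation of the universal constants

The proof does not use the decimal values of the constants. The values below were obtained by hand and have no rigorous error bars.

With $r=2R$, the zero-energy equation becomes

$$\bar u''=-\bar\lambda\,\bar v\,\bar u,\qquad\bar v=\frac{\sin r-r\cos r}{r^4},\qquad\bar u(0)=0,\quad\bar u'(0)=1.$$

The threshold $\bar\lambda=\alpha^2/\pi$ is the first value at which $\bar u'(\infty)=0$. We use the power series up to $r=3$ and Numerov steps of length $1/2$ up to $r=8$. The tail follows from

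$$\int_r^\infty\bar v\,dr'=\tfrac13\big[r\bar v+\sin r/r-{\rm Ci}(r)\big].$$

| $\bar\lambda$ | $\bar u(3)$ | $\bar u'(3)$ | $\bar u'(7.75)$ | $\bar u'(\infty)$ |
|---|---|---|---|---|
| 1.84 | 1.1563 | 0.0473 | 0.0211 | 0.0168 |
| 1.89 | 1.1196 | 0.0314 | 0.0048 | 0.0009 |

Linear extrapolation gives $\bar\lambda\simeq1.893$, or $\alpha\simeq2.44$. At $\bar\lambda=1.84$, which corresponds to $\alpha\simeq2.40$, the slope $\bar u'$ just reaches zero at the first zero of $\bar v$, near $r=4.5$. It then becomes positive again, so the full potential does not yet bind.

The solution at threshold is:

| $r$ | 0.5 | 1 | 1.5 | 2 | 2.5 | 3 | 4 | 5 | 6 | $\infty$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\bar u$ | 0.425 | 0.720 | 0.912 | 1.028 | 1.090 | 1.118 | 1.121 | 1.105 | 1.096 | 1.100 |
| $\bar u'$ | 0.711 | 0.477 | 0.299 | 0.171 | 0.084 | 0.031 | −0.014 | −0.015 | −0.004 | 0 |

Simpson's rule gives

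$$I_2=\int_0^\infty\bar u'^2dr\simeq0.654,\qquad I_1=\int_0^\infty\frac{(\bar u-r\bar u')^2}{r^3}dr\simeq0.218.$$

As a check, $\int(\bar u-r\bar u')^2r^{-2}dr$ must equal $I_2$, and the two evaluations agree to within 0.001. Equation (3) then gives

$$c_0=\frac{2I_2}{\bar u(\infty)^2}\simeq1.08,\qquad c_1=\frac{4I_1}{I_2}\simeq1.33,\qquad c_2=\frac2{I_2}\simeq3.06.$$
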